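\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\dw}{d_{\mathrm{w}}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newcommand{\step}[2]{\medskip\noindent{\it Step #1 (#2).}}

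\begin{document}

\title{A short proof of the branched transport limit\\ for type-I superconductors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Conti, Goldman, Otto and Serfaty proved that the Ginzburg-Landau energy of a type-I superconducting plate in a weak field $\Gamma$-converges to a branched transport functional. We give a short and self-contained proof of their theorem, in the same range of parameters. The lower bound is derived from one identity for the curl of the supercurrent. For the upper bound we sample finitely many paths at random and build the normal phase out of triangles which move by affine maps. No information on the minimizers of the limiting functional is needed.
\end{abstract}

\section{Introduction}

Since the experiments of Meissner and Ochsenfeld in 1933 it has been known that superconductors expel weak magnetic fields. A wide plate placed across the field cannot do so completely, because the flux has to get through. In a material of type I the flux is channelled into normal domains, whose walls carry a positive energy. Landau predicted in 1938 that these domains are coarse in the middle of the plate and split repeatedly on their way to its faces. In the theory of Ginzburg and Landau the plate is described by a complex order parameter $u$ and a vector potential $A$, with energy
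\begin{equation}\label{GL}
\int_{\text{plate}}|\nabla u-iAu|^2+\frac{\kappa^2}{2}(1-|u|^2)^2\,dx+\int_{\text{space}}|\nabla\times A-b_{\rm ext}e_3|^2\,dx .
\end{equation}
Energy scaling laws which support Landau's picture were obtained in \cite{CKO,CCKO} for a sharp interface model, and in \cite{COS} for \eqref{GL}. Conti, Goldman, Otto and Serfaty \cite{CGOS} then identified the limiting energy in the regime of uniform branching. The purpose of this paper is to give a simpler proof of their result.

Let the plate have thickness $2T$, and write $\kappa T=\sqrt2\alpha$ and $b_{\rm ext}=\beta\kappa/\sqrt2$. Once the bulk energy and a lower order term have been removed and the variables rescaled as in \cite[Section 3]{CGOS}, the sample becomes $\Omega:=Q\times(-1,1)$, where $Q:=\R^2/L\Z^2$ and $L>0$ is fixed. The energy becomes
\begin{multline}\label{E}
E(u,A):=\int_\Omega \alpha^{-2/3}\beta^{-1/3}|D'u|^2+\alpha^{-4/3}\beta^{-2/3}|D_3u|^2+\alpha^{2/3}\beta^{-2/3}\big(B_3-(1-\rho)\big)^2\,dx\\
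+\int_\Omega\beta^{-1}|B'|^2\,dx+\alpha^{1/3}\beta^{7/6}\sum_\pm\|\beta^{-1}B_3(\cdot,\pm1)-1\|^2_{H^{-1/2}} .
\end{multline}
Here $x=(x',z)$, a prime marks horizontal components, and
\[
\rho:=|u|^2,\qquad B:=\nabla\times A,\qquad D:=\nabla-i\lambda A,\qquad \lambda:=\alpha^{1/3}\beta^{-1/3}T .
\]
The limiting functional acts on finite positive measures $\mu=\mu_z\otimes dz$ on $\Omega$ such that $\mu_z$ is purely atomic for a.e.\ $z$. With $S(\nu):=\sum_{x'\in Q}\nu(\{x'\})^{1/2}$ and $K_*:=8\sqrt\pi/3$, it is
\begin{equation}\label{I}
I(\mu):=K_*\int_{-1}^1S(\mu_z)\,dz+\inf\Big\{\int_\Omega|v|^2\,d\mu\ :\ \partial_z\mu+\Div'(v\mu)=0\Big\}.
\end{equation}
In \cite{CGOS} the period $L$ is called $\tilde L$, and both functionals are divided by $\tilde L^2$. Apart from this, the following statement is Theorem 1.1 of that paper.

\begin{theorem}\label{main}
Let $L>0$, and suppose that $T_n$, $\alpha_n$, $\beta_n^{-1}$, $T_n/\alpha_n$ and $\alpha_n\beta_n^{7/2}$ all tend to $+\infty$. Denote the corresponding functionals \eqref{E} by $E_n$.
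\begin{enumerate}
\item[(i)] If $\sup_nE_n(u_n,A_n)<\infty$, then a subsequence of $\beta_n^{-1}(1-|u_n|^2)$ converges weakly to a measure $\mu=\mu_z\otimes dz$. Its slices $\mu_z$ are purely atomic for a.e.\ $z$, they satisfy $\mu_z\wto dx'$ as $z\to\pm1$, and
\[
\liminf_{n\to\infty}E_n(u_n,A_n)\ge I(\mu).
\]
\item[(ii)] Suppose also that $\alpha_n^{1/3}\beta_n^{2/3}T_nL^2\in2\pi\Z$. If $I(\mu)<\infty$ and $\mu_z\wto dx'$ as $z\to\pm1$, then there are $(u_n,A_n)$ with $\beta_n^{-1}(1-|u_n|^2)\wto\mu$ and
\[
\limsup_{n\to\infty}E_n(u_n,A_n)\le I(\mu).
\]
\end{enumerate}
\end{theorem}

Part (i) is proved in Section \ref{sec:lower} and part (ii) in Section \ref{sec:upper}. Let us describe the argument and compare it with that of \cite{CGOS}, which to our knowledge is the only earlier proof.

The lower bound in \cite{CGOS} goes through a truncation of $u$ taken from \cite{COS}, three weak forms of the Meissner condition $\rho B=0$, an approximate H\"older estimate for the slices of $B_3$, and a selection of level sets. We use a single identity for the current $j$ (Lemma \ref{lem:curl}), and we use it twice. It first produces a double well potential, with no need for a bound on $|u|$. It then shows that the vorticity $B+\lambda^{-1}\nabla\times j$, which is exactly divergence free, is close in $L^1$ to the flux that is being transported. This gives the continuity equation, the boundary values and the convergence of the slices all at once.

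The larger saving is in the upper bound. In \cite{CGOS} the density of polygonal measures is deduced from a theory of minimizers of $I$: existence, subsystems, absence of loops and regularity. The junctions are then made triple, the fluxes are rounded along the graph, disks are turned into rectangles and back at each junction, and the boundary layer is imported from \cite{COS}. We replace these steps by two ideas.
\begin{itemize}
\item Density follows by \emph{sampling} paths from a Lagrangian representation of $\mu$. Since the square root is concave, the expected energy of the sample is at most $I(\mu)$.
\item The normal phase is a union of \emph{triangles which move by affine maps}. Along a branch they form a regular polygon. At a junction of any degree they are rearranged, which is possible because the space of packings is connected. Near the faces they spread out according to an explicit formula. Each triangle runs from the bottom of the plate to the top, so its flux can be quantized on its own, and the phase of $u$ is a product over the triangles.
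\end{itemize}

Several ingredients are borrowed. From \cite{CGOS} we keep the plan of the lower bound: extract a double well potential from the Meissner effect, apply the Modica-Mortola trick \cite{MM}, and conclude by isoperimetry. We also keep the use of the superposition principle, and the idea of a recovery sequence with quantized fluxes and $\rho B=0$. The case $f=1$ of Lemma \ref{lem:curl} is the Bogomol'nyi identity, see \cite[Lemma 2.1]{COS}, and the vorticity is a standard tool for type-II materials \cite{SS}. Lemma \ref{lem:2d} is a form of Lions' concentration-compactness lemma \cite{Lions}. Sampling is in the spirit of Maurey's empirical method \cite{Pisier}. The separation of convex bodies by dilation in Lemma \ref{lem:packing} goes back to de Bruijn \cite{dB}. The boundary layer is a version of the self-similar constructions of \cite{CKO,COS}, with the layer heights used in \cite[Section 5]{CGOS}. All these steps are proved below, and the only results we quote are the classical ones listed in Section \ref{sec:notation}.

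Later work has taken other directions. Minimizers of $I$ and of its variants are studied in \cite{Gol,DGR,CGO,LY}, and further reduced models in \cite{Cos}. A two-dimensional limit with fixed $\kappa$ is obtained in \cite{CGZ}, where compactness is proved along the lines of \cite{CGOS}.

Section \ref{sec:notation} fixes the notation. Section \ref{sec:GL} contains the identity for the current and the double well estimate. In Section \ref{sec:limit} we approximate measures of finite energy by finite networks. The last two sections contain the two halves of the proof.

\section{Notation and preliminary results}\label{sec:notation}

We usually omit the index $n$, and $o(1)$ refers to $n\to\infty$. The constants $C$, and those implicit in $\les$ and $O(\cdot)$, depend only on $L$ and on $\sup_nE_n$ or $I(\mu)$. Any further dependence is indicated. Functions on $Q$ are identified with periodic functions on $\R^2$. The quantity $\|f\|_{H^{-1/2}}^2$ is infinite unless $\int_Qf=0$, and in that case it is a fixed multiple of $\sum_{\xi\ne0}|\hat f(\xi)|^2/|\xi|$.

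Weak convergence of measures on $\Omega$ is tested with $C(\overline\Omega)$. We fix $1$-Lipschitz functions $\psi_1=1,\psi_2,\psi_3,\dots$ with $|\psi_k|\le1$ whose span is dense in $C(\overline\Omega)$. Then
\[
\dw(\mu,\nu):=\sum_{k\ge1}2^{-k}\Big|\int\psi_k\,d(\mu-\nu)\Big|
\]
metrizes the weak convergence of finite positive measures.

We shall use four classical facts.
\begin{enumerate}
\item[(a)] \emph{The superposition principle} \cite[Lemma 8.1.2 and Theorem 8.2.1]{AGS}. Let $\mu=\mu_z\otimes dz$ be a finite positive measure and let $v\in L^2(\mu)$ satisfy $\partial_z\mu+\Div'(v\mu)=0$. Then $z\mapsto\mu_z$ has a weakly continuous representative on $[-1,1]$. Moreover there is a positive measure $\sigma$ on $C([-1,1];Q)$, concentrated on $H^1$ paths, whose image under $\gamma\mapsto\gamma(z)$ is $\mu_z$ for every $z$, and such that $\iint|\dot\gamma|^2\,dz\,d\sigma=\int|v|^2d\mu$. (The Euclidean statement applies because $Q$ embeds isometrically in $\R^4$.)
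\item[(b)] \emph{Birkhoff's theorem} \cite{Bir}. A doubly stochastic matrix is a convex combination of permutation matrices.
\item[(c)] \emph{The sharp Sobolev inequality.} For $h\in W^{1,1}(\R^2)$ one has $2\sqrt\pi\,\|h\|_{L^2}\le\|\nabla h\|_{L^1}$.
\item[(d)] \emph{Steiner's formula.} If $K\subset\R^2$ is a convex polygon and $t>0$, then the curve $\{\dist(\cdot,K)=t\}$ has length $\Per K+2\pi t$.
\end{enumerate}

\section{The Ginzburg-Landau functional}\label{sec:GL}

Let $j:=\im(\bar u\,Du)$ be the current. As in \cite{CGOS}, a pair $(u,A)\in H^1_{\rm loc}(\R^2\times(-1,1))$ is admissible if $\rho$, $B$ and $j$ are periodic in $x'$. We take $B\in L^2(\Omega)$, so that $B_3$ has traces at $z=\pm1$. Since $\bar u\,Du=\frac12\nabla\rho+ij$, and $Du=0$ a.e.\ on $\{u=0\}$, the functions $|D_ku|$ are periodic and $|\partial_k|u||\le|D_ku|$. The pairs we construct in Section \ref{sec:upper} also belong to the smaller class of \cite{COS}, in which translations by $L\Z^2$ act as changes of gauge.

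It is convenient to trade $\alpha$ and $T$ for
\[
\eps:=\alpha^{-2/3}\beta^{-1/3},\qquad \tau:=\alpha/T,\qquad\text{so that}\qquad \frac1{\lambda\beta}=\tau\eps^2 .
\]
The number $\eps$ is the ratio between the thickness of a wall and the diameter of a normal domain. The assumptions of Theorem \ref{main} now read
\begin{equation}\label{regime}
\beta\to0,\qquad\tau\to0,\qquad \eps/\beta^2\to0 ,
\end{equation}
and we may suppose that these three numbers are less than $1$. The energy is
\begin{multline}\label{E2}
E(u,A)=\int_\Omega\eps|D'u|^2+\eps^2|D_3u|^2+\frac{(B_3-(1-\rho))^2}{\eps\beta}+\frac{|B'|^2}\beta\,dx\\
+\frac{\beta}{\sqrt\eps}\sum_\pm\|\beta^{-1}B_3(\cdot,\pm1)-1\|^2_{H^{-1/2}} .
\end{multline}

\begin{lemma}\label{lem:curl}
Let $f\in C^1([0,\infty))$ and $g(s):=sf(s)$, and suppose that $f$ and $g'$ are bounded. Then, in the sense of distributions,
\begin{equation}\label{curl}
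\nabla\times\big(f(\rho)j\big)=g'(\rho)\,\Theta-\lambda\,g(\rho)B,\qquad\text{where }\ \Theta:=\im\big(\overline{Du}\times Du\big).
\end{equation}
Moreover $|\Theta_3|\le|D'u|^2$ and $|\Theta'|\le2|D'u||D_3u|$.
\end{lemma}

\begin{proof}
Suppose first that $u$ and $A$ are smooth. The relations $[D_k,D_l]=-i\lambda(\partial_kA_l-\partial_lA_k)$ give $\nabla\times j=\Theta-\lambda\rho B$. With $p:=\bar u\,Du$ we also have
\[
\nabla\rho\times j=2\re p\times\im p=\im(\bar p\times p)=\rho\,\Theta .
\]
Since $g'(s)=f(s)+sf'(s)$, this proves \eqref{curl}. In general we mollify $u$ and $A$. As $H^1_{\rm loc}\subset L^4_{\rm loc}$, the quantities $Du$, $\rho$ and $B$ converge in $L^2_{\rm loc}$, so that $f(\rho)j$, $g'(\rho)\Theta$ and $g(\rho)B$ converge in $L^1_{\rm loc}$. The bounds follow from $\Theta_3=2\im(\overline{D_1u}\,D_2u)$ and its cyclic permutations.
\end{proof}

Our first application is a bound for the double well potential
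\[
W(s):=\frac{s}{s+\sqrt\tau}\,(1-s)^2,\qquad s\ge0 .
\]

\begin{lemma}\label{lem:W}
Every admissible pair satisfies
\[
\int_\Omega\eps|D'u|^2+\frac{W(\rho)}{\eps\beta}+\frac{|B'|^2}{\beta}\,dx\le(1+2\sqrt\tau)\,E(u,A).
\]
\end{lemma}

\begin{proof}
Take $f(s):=(1-s)/(s+\sqrt\tau)$. Then $g'$ decreases from $\tau^{-1/2}$ to $-1$, so $|g'|\le\tau^{-1/2}$. Expanding a square we find
\[
\big(B_3-(1-\rho)\big)^2\ge\frac{\rho}{\rho+\sqrt\tau}\big(B_3-(1-\rho)\big)^2\ge W(\rho)-2g(\rho)B_3 .
\]
Test the third component of \eqref{curl} with a cut-off function $\zeta=\zeta(z)\in C_c^\infty((-1,1);[0,1])$. The left-hand side vanishes by periodicity, hence
\[
\frac1{\eps\beta}\Big|\int_\Omega\zeta\,g(\rho)B_3\,dx\Big|\le\frac{\tau^{-1/2}}{\lambda\eps\beta}\int_\Omega|D'u|^2\,dx=\sqrt\tau\int_\Omega\eps|D'u|^2\,dx .
\]
We combine the two inequalities and let $\zeta$ increase to $1$.
\end{proof}

\section{The limiting energy}\label{sec:limit}

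\subsection{Networks}

Let $\T_0$ consist of the two triangles into which a diagonal cuts $[0,L]^2$. We obtain $\T_{k+1}$ from $\T_k$ by cutting each triangle into four at the midpoints of its sides. Thus $\T_k$ consists of $2\cdot4^k$ triangles of area $a_k:=4^{-k}L^2/2$ and diameter $O(2^{-k})$. Any two of them differ by a translation or by a point reflection. The centroid of a triangle $\Delta$ is denoted by $c_\Delta$.

To a family $\gamma=(\gamma_\Delta)_{\Delta\in\T_N}$ of $H^1$ paths $[-1,1]\to Q$ we associate the measure $\mu^\gamma=\mu_z^\gamma\otimes dz$ and the cost $\calI(\gamma)$ given by
\[
\mu^\gamma_z:=a_N\sum_\Delta\delta_{\gamma_\Delta(z)},\qquad
\calI(\gamma):=\int_{-1}^1K_*S(\mu_z^\gamma)+a_N\sum_\Delta|\dot\gamma_\Delta|^2\,dz .
\]
By the Cauchy-Schwarz inequality, $S(\mu^\gamma_z)\les2^N$.

\begin{definition}
The family $\gamma$ is a \emph{network of generation $N$} if its paths are piecewise affine, and if there is a permutation $\pi$ of $\T_N$ such that $\gamma_\Delta(-1)=c_\Delta$ and $\gamma_\Delta(1)=c_{\pi(\Delta)}$ for all $\Delta$.
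\end{definition}

\begin{remark}\label{rem:insert}
We shall repeatedly insert new horizontal layers, of total height $h\les1$, into a configuration whose slices have mass $L^2$, and then compress the result affinely to $[-1,1]$. The compression decreases the interfacial cost, and multiplies the speeds and the kinetic cost by $1+h/2$. The associated measure changes by $O(h)$ in the metric $\dw$, because the old slices are displaced by $O(h)$ and the new ones have total mass $O(h)$.
\end{remark}

\subsection{Density of networks}

\begin{proposition}\label{prop:density}
Let $I(\mu)<\infty$ and $\mu_z\wto dx'$ as $z\to\pm1$. For every integer $r\ge1$ there is a network $\gamma$ of generation $N=3r$ with
\begin{equation}\label{density}
\calI(\gamma)\le I(\mu)+C2^{-r/2}\qquad\text{and}\qquad\dw(\mu^\gamma,\mu)\le C2^{-r/2}.
\end{equation}
\end{proposition}

\begin{proof}
\step1{Sampling} Choose $v$ which attains the infimum in \eqref{I} up to $2^{-r}$, and let $\sigma$ be given by the superposition principle. Since $\mu_{\pm1}=dx'$, the matrix
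\[
p_{\Delta\Delta'}:=a_{2r}^{-1}\,\sigma\{\gamma:\ \gamma(-1)\in\Delta,\ \gamma(1)\in\Delta'\},\qquad\Delta,\Delta'\in\T_{2r},
\]
is doubly stochastic. By Birkhoff's theorem there is a random permutation of $\T_{2r}$ which sends $\Delta$ to $\Delta'$ with probability $p_{\Delta\Delta'}$. Draw this permutation. Then, for each $\Delta$, draw a path according to $\sigma$ conditioned to start in $\Delta$ and to end in the image of $\Delta$. If each path is given the weight $a_{2r}$, the resulting random measure on paths has expectation $\sigma$.

Repeat this experiment $4^r$ times independently, and give each path the weight $a_N=4^{-r}a_{2r}$. Every triangle of $\T_{2r}$ now contains $4^r$ initial points, $4^r$ final points, and $4^r$ triangles of $\T_N$. We can therefore label the paths by $\T_N$, and choose a permutation $\pi$ of $\T_N$, so that
\begin{equation}\label{ends}
|\gamma_\Delta(-1)-c_\Delta|+|\gamma_\Delta(1)-c_{\pi(\Delta)}|\les4^{-r}.
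\end{equation}

The expected kinetic cost is $\int|v|^2d\mu$, and $\EE\mu_z^\gamma=\mu_z$ for every $z$. If $\mu_z=\sum_i\varphi_i\delta_{X_i}$ with distinct $X_i$, then $\mu^\gamma_z$ is almost surely carried by these points, and Jensen's inequality gives
\[
\EE\,S(\mu^\gamma_z)=\sum_i\EE\sqrt{\mu^\gamma_z(\{X_i\})}\le\sum_i\sqrt{\varphi_i}=S(\mu_z).
\]
Hence $\EE\,\calI(\gamma)\le I(\mu)+2^{-r}$. Next, $\int\psi_k\,d\mu^\gamma$ is the average of $4^r$ independent random variables which are bounded by $2L^2$ and have mean $\int\psi_k\,d\mu$. Therefore $\EE\,\dw(\mu^\gamma,\mu)\les2^{-r}$. Some outcome thus satisfies
\[
\calI(\gamma)+2^{r/2}\dw(\mu^\gamma,\mu)\le I(\mu)+C2^{-r/2},
\]
and in particular \eqref{density}. We fix such an outcome.

\step2{Interpolation} For $0<t<h$ let $\gamma^{h,t}$ be the piecewise affine interpolation of the paths, lifted to $\R^2$, at the nodes $\pm1$ and $(t+h\Z)\cap(-1,1)$. This keeps the endpoints and does not increase the kinetic cost. Also $\gamma^{h,t}\to\gamma$ uniformly as $h\to0$.

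Let $\mathcal P(s)$ be the partition of $\T_N$ according to the value of $\gamma_\Delta(s)$. Take $h$ so small that each path oscillates by less than $L/4$ on intervals of length $h$. If $s$ and $s+h$ are nodes and $\mathcal P(s)=\mathcal P(s+h)$, then paths of the same class have the same interpolation on $[s,s+h]$. In that case $S(\mu_z^{\gamma^{h,t}})\le S(\mu_s^\gamma)$ on this interval, by subadditivity of the square root. On the other intervals we use $S\les2^N$. Averaging in $t$ yields
\[
\frac1h\int_0^h\calI(\gamma^{h,t})\,dt\le\calI(\gamma)+C2^N\Big(h+\big|\{s\in(-1,1-h):\mathcal P(s)\ne\mathcal P(s+h)\}\big|\Big).
\]
The Borel function $\mathcal P$ takes finitely many values, so the last term tends to zero with $h$ by continuity of translations in $L^1$. For suitable $h$ and $t$ the family $\gamma^{h,t}$ therefore satisfies \eqref{density} and \eqref{ends}.

\step3{Endpoints} At each end add a layer of height $h_0:=2^{-7r/2}$, in which the paths run straight to $c_\Delta$, respectively $c_{\pi(\Delta)}$. By \eqref{ends} these layers cost at most $C(2^{3r}h_0+16^{-r}/h_0)\les2^{-r/2}$. We conclude by Remark \ref{rem:insert}.
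\end{proof}

\section{Lower bound}\label{sec:lower}

The atoms of the limit come from the following two-dimensional lemma.

\begin{lemma}\label{lem:2d}
Let $h_n\in W^{1,1}(Q)$ satisfy $h_n\to0$ in $L^1(Q)$ and $h_n^2\wto\nu$. If $\Lambda:=\liminf_n\int_Q|\nabla h_n|$ is finite, then $\nu$ is purely atomic and $2\sqrt\pi\,S(\nu)\le\Lambda$.
\end{lemma}

\begin{proof}
Cut $Q$ into small open squares $U_i$ by a grid whose lines are $\nu$-negligible. For $\chi_i\in C_c^\infty(U_i;[0,1])$ the Sobolev inequality gives
\[
2\sqrt\pi\sum_i\|\chi_ih_n\|_{L^2}\le\int_Q|\nabla h_n|+\max_i\|\nabla\chi_i\|_\infty\|h_n\|_{L^1}.
\]
Letting $n\to\infty$ and then $\chi_i\uparrow1$, we get $2\sqrt\pi\sum_i\nu(U_i)^{1/2}\le\Lambda$. Now let the mesh tend to zero. Any finitely many atoms eventually lie in different squares, so $2\sqrt\pi S(\nu)\le\Lambda$. The non-atomic part $\nu^d$ satisfies $\nu^d(Q)\le\Lambda\max_i\nu^d(U_i)^{1/2}\to0$.
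\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
We pass to a subsequence along which the energy converges to its lower limit, and extract further subsequences without relabelling. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$.

\step1{Compactness} By \eqref{E2} and Lemma \ref{lem:W},
\begin{equation}\label{apriori}
\|\sqrt{W(\rho)}\|_2+\|B_3-(1-\rho)\|_2\les\sqrt{\eps\beta},
\end{equation}
and $\sqrt{\eps\beta}=o(\beta)$ by \eqref{regime}. Since $W(\rho)\ge\rho(1-\rho)^2/(1+\rho)$, we have pointwise
\begin{equation}\label{pointwise}
\rho\le1+\sqrt{2W(\rho)},\qquad\rho|1-\rho|\le(1+\rho)\sqrt{W(\rho)} .
\end{equation}
It follows that $\|\rho\|_2\les1$, that $\|\rho(1-\rho)\|_1=o(\beta)$, and then that $\|\rho B_3\|_1=o(\beta)$. Set
\[
\mu_n:=\beta^{-1}(1-\rho)^2,\qquad m_n:=\beta^{-1}(1-\rho)B' .
\]
The preceding estimates say that
\begin{equation}\label{same}
\|\beta^{-1}(1-\rho)-\mu_n\|_1+\|\beta^{-1}B_3-\mu_n\|_1+\|\beta^{-1}\rho B_3\|_1\to0 .
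\end{equation}
The boundary term in \eqref{E2} is finite and $\Div B=0$, so $\int_Q\beta^{-1}B_3\,dx'=L^2$ for a.e.\ $z$. Hence
\begin{equation}\label{mass}
\int_Q\mu_n(x',\cdot)\,dx'\to L^2\qquad\text{in }L^1(-1,1).
\end{equation}
For $\xi\in C(\overline\Omega;\R^2)$ the Cauchy-Schwarz inequality gives
\[
\Big(\int_\Omega\xi\cdot m_n\,dx\Big)^2\le\int_\Omega|\xi|^2\mu_n\,dx\int_\Omega\beta^{-1}|B'|^2\,dx .
\]
Thus $\mu_n$ and $m_n$ are bounded in $L^1$, and we may suppose that $\mu_n\wto\mu$ and $m_n\wto m$ as measures on $\overline\Omega$. Passing to the limit in the last inequality and using the Riesz representation theorem in $L^2(\mu)$, we find $m=v\mu$ with
\begin{equation}\label{kinetic}
\int|v|^2\,d\mu\le\liminf_{n\to\infty}\int_\Omega\beta^{-1}|B'|^2\,dx .
\end{equation}
By \eqref{same}, $\beta^{-1}(1-\rho)\wto\mu$ as well.

\step2{Slices and boundary values} Let $\zeta\in C_c^\infty((-1,1);[0,1])$ satisfy $\zeta=1$ for $|z|\le1-\eps$ and $|\dot\zeta|\les1/\eps$. By Lemma \ref{lem:curl} with $f=1$,
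\[
q:=\frac1\beta\Big(B+\frac1\lambda\nabla\times(\zeta j)\Big)=\frac{1-\zeta\rho}\beta\,B+\tau\eps^2\big(\zeta\,\Theta+\dot\zeta\,e_3\times j\big).
\]
We have $\|D'u\|_2\les\eps^{-1/2}$, $\|D_3u\|_2\les\eps^{-1}$ and $\|u\|_2\les1$, so the last bracket is $O(\eps^{-3/2})$ in $L^1$. Moreover, \eqref{apriori} and \eqref{pointwise} give $\|(1-\zeta)\rho\|_2\les\sqrt\eps$, whence $\beta^{-1}\|(1-\zeta)\rho B'\|_1\les\sqrt{\eps/\beta}$. Together with \eqref{same} this shows that
\begin{equation}\label{q}
\|q'-m_n\|_1+\|q_3-\mu_n\|_1\to0 .
\end{equation}
Since $\Div q=0$, we obtain $\partial_z\mu+\Div'm=0$ in $\Omega$.

For $\psi\in C^\infty(Q)$ the function $z\mapsto\int_Q\psi\,q_3\,dx'$ has derivative $\int_Q\nabla'\psi\cdot q'\,dx'$. Its values at $z=\pm1$ converge to $\int_Q\psi\,dx'$, because $q=\beta^{-1}B$ near these planes and the weight $\beta/\sqrt\eps$ in \eqref{E2} diverges. We may suppose that $q_3-\mu_n\to0$ in $L^1(Q)$ on a.e.\ slice. We may also suppose that $|m_n|$ has a weak limit, which charges at most countably many slices. Let $\psi$ range over a countable dense set containing $1$. It follows that for a.e.\ $z$ the functions $\mu_n(\cdot,z)$ converge weakly to the positive measure $\mu_z$ determined by
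\begin{equation}\label{slices}
\int_Q\psi\,d\mu_z=\int_Q\psi\,dx'+\int_{Q\times[-1,z]}\nabla'\psi\cdot dm .
\end{equation}
The boundary value at $z=1$ gives in addition $\int_{\overline\Omega}\nabla'\psi\cdot dm=0$.

By \eqref{mass} and dominated convergence, $\mu=\mu_z\otimes dz$. In particular $m=v\mu$ charges no horizontal plane. The right-hand side of \eqref{slices} is therefore continuous on $[-1,1]$ and equals $\int_Q\psi\,dx'$ at both ends. Thus $\mu_z\wto dx'$ as $z\to\pm1$.

\step3{Interfacial energy} Define
\[
w(s):=2\int_{\min(s,1)}^1\sqrt{W(t^2)}\,dt,\qquad h_n:=\frac{w(|u|)}{w(0)\sqrt\beta}.
\]
As $\tau\to0$ we have $w(0)\to2\int_0^1(1-t^2)\,dt=4/3$. We claim that
\[
\big|w(s)/w(0)-(1-s^2)\big|\les\sqrt{W(s^2)}\qquad\text{for all }s\ge0 .
\]
For $s\ge1$ this is the first inequality in \eqref{pointwise}. On $[0,1]$ the left-hand side is Lipschitz uniformly in $n$ and vanishes at both ends, so it is at most $Cs(1-s)\les\sqrt{W(s^2)}$.

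By the claim and \eqref{apriori}, $\|h_n-\beta^{-1/2}(1-\rho)\|_2\les\sqrt\eps$. Since $\mu_n$ and $\beta^{-1}(1-\rho)$ are bounded in $L^1$, we deduce that $h_n^2-\mu_n\to0$ and $h_n\to0$ in $L^1(\Omega)$. Along a subsequence both convergences hold on a.e.\ slice, and then $h_n^2(\cdot,z)\wto\mu_z$ for a.e.\ $z$. Finally,
\[
w(0)|\nabla'h_n|\le\frac{2}{\sqrt\beta}\sqrt{W(\rho)}\,|D'u|\le\eps|D'u|^2+\frac{W(\rho)}{\eps\beta}.
\]
By Lemma \ref{lem:W} and Fatou's lemma, $\liminf_n\int_Q|\nabla'h_n|\,dx'$ is finite for a.e.\ $z$. Lemma \ref{lem:2d} shows that a.e.\ $\mu_z$ is purely atomic. Using also \eqref{kinetic}, we obtain
\[
\liminf_{n\to\infty}E(u,A)\ge\frac43\cdot2\sqrt\pi\int_{-1}^1S(\mu_z)\,dz+\int_\Omega|v|^2\,d\mu\ge I(\mu).\qedhere
\]
\end{proof}

\section{Upper bound}\label{sec:upper}

Let $\ell=\ell_n\to\infty$ be the integer with $2^{-\ell}\le\eps^{2/3}<2^{1-\ell}$. The normal phase will be made of one moving triangle for each element of $\T_\ell$.

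\begin{definition}
A \emph{flow} is a family of maps $\Phi_z$ from $[0,L]^2$ to $Q$, for $z\in[-1,1]$, with the following properties.
\begin{enumerate}
\item[(F1)] On each $\Delta\in\T_\ell$ the map $\Phi_z$ is affine with determinant $\beta$, and it is Lipschitz in $z$. The triangle $\Phi_z(\Delta)$ has diameter less than $L/4$.
\item[(F2)] For each $z$ the closed triangles $\Phi_z(\Delta)$ have disjoint interiors in $Q$.
\end{enumerate}
The flow is \emph{equidistributed} if, for $z=\pm1$, each element of $\T_\ell$ contains exactly one of the triangles $\Phi_z(\Delta)$.
\end{definition}

We write $\omega_z$ for the union of the triangles $\Phi_z(\Delta)$, $\omega\subset\overline\Omega$ for the set with slices $\omega_z$, and $\mu^\Phi:=\beta^{-1}\chi_\omega\,dx$. Each flow comes with a grouping of its triangles, at every height $z$, into convex polygons. If $P(z)$ is the sum of the perimeters of these polygons, we set
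\[
G(\Phi):=\int_{-1}^1\Big(\frac{4P(z)}{3\sqrt\beta}+\int_{[0,L]^2}|\partial_z\Phi_z(y)|^2\,dy\Big)dz,\qquad V(\Phi):=\|\partial_z\Phi\|_\infty .
\]
We first turn a network into a flow, then make the flow equidistributed, and finally pass to a pair $(u,A)$.

\subsection{Construction in the bulk}

Given finitely many triangles $\Gamma$, a \emph{packing} is a family $(g_\Gamma)$ of affine maps of $\R^2$, of determinant one, such that the triangles $g_\Gamma(\Gamma)$ have disjoint interiors.

\begin{lemma}\label{lem:packing}
Any two packings of the same triangles are joined by a Lipschitz path of packings.
\end{lemma}

\begin{proof}
Write $g_\Gamma(y)=p_\Gamma+F_\Gamma(y-c_\Gamma)$ with $F_\Gamma\in SL_2(\R)$. In a packing the points $p_\Gamma$ are distinct. Replacing every $p_\Gamma$ by $tp_\Gamma$, where $t\ge1$, gives again a packing, since by convexity
\[
g_\Gamma(\Gamma)+(t-1)p_\Gamma\subset t\,g_\Gamma(\Gamma).
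\]
Both $SL_2(\R)$ and the space of tuples of distinct points of $\R^2$ are connected manifolds. Hence there is a smooth path $(p_\Gamma(s),F_\Gamma(s))_\Gamma$, $s\in[0,1]$, from one packing to the other, along which the points stay distinct. If $t$ is large, $(tp_\Gamma(s),F_\Gamma(s))_\Gamma$ is a packing for all $s$. We dilate, follow this path, and contract.
\end{proof}

Let $\Psi_k$ be the map which shrinks every triangle of $\T_k$ towards its centroid,
\[
\Psi_k(y):=c_\Delta+\sqrt\beta\,(y-c_\Delta)\qquad\text{for }y\in\Delta\in\T_k .
\]
For a network of generation $N$, let $\Pi$ be the map which sends each $\Delta\in\T_N$ onto $\pi(\Delta)$ by a translation or a point reflection. It has determinant one and permutes $\T_k$ for every $k\ge N$.

\begin{proposition}\label{prop:bulk}
Let $\gamma$ be a network of generation $N\ge1$. For large $n$ there are flows with $\Phi_{-1}=\Psi_N$ and $\Phi_1=\Psi_N\circ\Pi$, such that $\mu^\Phi\wto\mu^\gamma$, $V(\Phi)\le C(\gamma)$, and
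\[
G(\Phi)\le(1+C16^{-N})\,\calI(\gamma)+o(1).
\]
\end{proposition}

\begin{proof}
We call the triangles $\Gamma\in\T_{2N}$ \emph{pieces}, and set $\gamma_\Gamma:=\gamma_\Delta$ if $\Gamma\subset\Delta\in\T_N$. The flow will have the form
\begin{equation}\label{ansatz}
\Phi_z(y)=\gamma_\Gamma(z)+\sqrt\beta\,g_{\Gamma,z}(y),\qquad y\in\Gamma,
\end{equation}
where the $g_{\Gamma,z}$ are affine maps of determinant one, drawn from a compact set which does not depend on $n$. Then (F1) holds for large $n$, provided that these maps are Lipschitz in $z$. Choose nodes $-1=z_0<\dots<z_b=1$ between which all the paths are affine.

\step1{Branches} Fix an interval $[z_{i-1},z_i]$, and group into \emph{clusters} the pieces whose paths are identical on it. The paths of two different clusters meet at only finitely many heights, so for a.e.\ $z$ the clusters correspond to the atoms of $\mu^\gamma_z$. A cluster $\mathcal C$ with $m$ pieces corresponds to an atom of mass $\varphi=ma_{2N}$, and $m\ge4^N$.

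Let $K_{\mathcal C}$ be a regular $m$-gon of area $\varphi$, cut from its centre into $m$ triangles of area $a_{2N}$. On our interval we let the maps $g_\Gamma$, $\Gamma\in\mathcal C$, be independent of $z$ and send the pieces onto these triangles. Since
\[
\tfrac43\Per K_{\mathcal C}=\tfrac83\sqrt{\varphi\,m\tan(\pi/m)}\le(1+C16^{-N})K_*\sqrt\varphi ,
\]
and the pieces move with the velocities $\dot\gamma_\Gamma$, the intervals together contribute at most $(1+C16^{-N})\calI(\gamma)$ to $G$.

It remains to choose the centres of the polygons so as to avoid collisions. For $\mathcal C\ne\mathcal C'$ let $v_{\mathcal C\mathcal C'}$ be the relative velocity of the two paths. Generic vectors $\xi_{\mathcal C}$ satisfy $\xi_{\mathcal C}-\xi_{\mathcal C'}\notin\R v_{\mathcal C\mathcal C'}$ for all such pairs. We centre $K_{\mathcal C}$ at $t\xi_{\mathcal C}$, with $t$ so large that each difference set $K_{\mathcal C}-K_{\mathcal C'}$ misses $\R v_{\mathcal C\mathcal C'}$. In particular the polygons are disjoint, so $(g_\Gamma)$ is a packing. Two clusters can collide in $Q$ only if $\sqrt\beta(K_{\mathcal C}-K_{\mathcal C'})$ meets
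\[
\{\gamma_{\mathcal C'}(z)-\gamma_{\mathcal C}(z):z\in[z_{i-1},z_i]\}+L\Z^2 .
\]
This set is a locally finite union of translates of one segment, and in a neighbourhood of the origin it is contained in $\R v_{\mathcal C\mathcal C'}$. So there are no collisions when $\beta$ is small.

\step2{Junctions} At each node $z_i$ we insert a layer of height $\sqrt\beta$ in which the paths stand still. Consider the pieces which sit at one and the same point of $Q$. The intervals below and above the node provide two packings of these pieces. In place of the missing interval we use $g_\Gamma(y)=y-c_\Delta$ at $z_0$, and $g_\Gamma(y)=\Pi(y)-c_{\pi(\Delta)}$ at $z_b$, where $\Gamma\subset\Delta\in\T_N$. These are packings as well, since only the pieces of a single $\Delta$ sit at a given endpoint, and they produce the required values of $\Phi_{\pm1}$.

Across the layer we join the two packings by Lemma \ref{lem:packing}. Pieces which sit at different points do not meet when $\beta$ is small, so (F2) holds. In the layer we take the images of the pieces as polygons. Both $P(z)/\sqrt\beta$ and the speed are at most $C(\gamma)$ there, so all the layers together cost at most $C(\gamma)\sqrt\beta$. We compress to $[-1,1]$ as in Remark \ref{rem:insert}. Finally, $\int\psi\,d\mu^\Phi=\iint\psi(\Phi_z(y),z)\,dy\,dz$ for every $\psi\in C(\overline\Omega)$, so \eqref{ansatz} gives $\mu^\Phi\wto\mu^\gamma$.
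\end{proof}

\subsection{The boundary layer}

\begin{proposition}\label{prop:layer}
Let $\gamma$ be a network of generation $N\ge1$. For large $n$ there are equidistributed flows with $\eps V(\Phi)^2\to0$ and
\[
G(\Phi)\le\calI(\gamma)+C(3/4)^N\big(1+\calI(\gamma)\big)+o(1),\qquad\dw(\mu^\Phi,\mu^\gamma)\le C3^{-N}+o(1).
\]
\end{proposition}

\begin{proof}
For $N\le k<\ell$ we pass from $\Psi_k$ to $\Psi_{k+1}$ in a layer of height $3^{-k}$, by the linear interpolation $(1-t)\Psi_k+t\Psi_{k+1}$, $t\in[0,1]$. Let $\Delta'\in\T_{k+1}$ be contained in $\Delta\in\T_k$, and put $s:=\sqrt\beta+(1-\sqrt\beta)t\le1$. On $\Delta'$ the interpolation is a homothety of ratio $\sqrt\beta$, and by convexity its image satisfies
\[
\sqrt\beta\,\Delta'+(1-\sqrt\beta)\big(tc_{\Delta'}+(1-t)c_\Delta\big)\subset s\Delta'+(1-s)c_\Delta .
\]
The sets on the right lie in $\Delta$ and have disjoint interiors. So (F1) and (F2) hold. We take the images of the triangles $\Delta'$ as polygons. Then $P\les\sqrt\beta\,2^k$, and the speed is at most $C(3/2)^k$. The cost of all these layers is therefore at most
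\[
C\sum_{k\ge N}3^{-k}\big(2^k+(9/4)^k\big)\les(3/4)^N ,
\]
and their total height is $O(3^{-N})$.

We attach the layers, upside down, below the flow of Proposition \ref{prop:bulk}. We also attach them, composed with $\Pi$, above it, and we apply Remark \ref{rem:insert}. The new flow starts at $\Psi_\ell$ and ends at $\Psi_\ell\circ\Pi$, so it is equidistributed. Since $9/4<2^{5/4}$, we have $\eps V^2\le C(\gamma)\,\eps\,2^{5\ell/4}\le C(\gamma)\,\eps^{1/6}$.
\end{proof}

\subsection{From flows to the Ginzburg-Landau functional}

\begin{proposition}\label{prop:GL}
Suppose that $\lambda\beta L^2\in2\pi\Z$. Let $\Phi=\Phi^n$ be equidistributed flows with $\sup_nG(\Phi)<\infty$ and $\eps V(\Phi)^2\to0$. Then there are admissible pairs with $|u|\le1$ such that
\[
E(u,A)\le G(\Phi)+o(1)\qquad\text{and}\qquad\beta^{-1}\|(1-\rho)-\chi_\omega\|_{L^1(\Omega)}\to0 .
\]
\end{proposition}

\begin{proof}
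\step1{The magnetic field} The integer $M:=\lambda\beta L^2/2\pi$ satisfies $M\gtrsim\eps^{-2}$, whereas $\#\T_\ell\les\eps^{-4/3}$. Write $M=\sum_{\Delta\in\T_\ell}M_\Delta$, with integers $M_\Delta$ which differ from $M/\#\T_\ell$ by at most one. Then
\[
\theta_\Delta:=\#\T_\ell\,M_\Delta/M=1+O(\eps^{2/3}),
\]
and the $\theta_\Delta$ have average one. We extend the flow to all $z\in\R$ by reflection across $z=\pm1$, so that it is $4$-periodic in $z$. In the tube swept out by $\Delta$ we define
\[
B^\Delta(\Phi_z(y),z):=\theta_\Delta\,\big(\partial_z\Phi_z(y),1\big),\qquad y\in\Delta,
\]
and we set $B^\Delta:=0$ elsewhere. For $\psi\in C_c^\infty(Q\times\R)$,
\[
\int B^\Delta\cdot\nabla\psi\,dx=\theta_\Delta\beta\int_\Delta\int_\R\frac{d}{dz}\psi(\Phi_z(y),z)\,dz\,dy=0 ,
\]
so $\Div B^\Delta=0$. The flux through a section of the tube is $\theta_\Delta\beta a_\ell=2\pi M_\Delta/\lambda$. By Fourier series we find $A^\Delta\in H^1_{\rm loc}(\R^3)$, the sum of a periodic field and a linear field, with $\nabla\times A^\Delta=B^\Delta$ and $\Div A^\Delta=0$. Let $U^\Delta\subset\R^3$ be the complement of the tube and of its periodic copies. On this open set $A^\Delta$ is curl free and harmonic, hence smooth.

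\step2{The order parameter} We claim that $\lambda\oint A^\Delta\in2\pi\Z$ along every loop in $U^\Delta$. Let $X(z)\in\R^2$ be a continuous lift of $\Phi_z(c_\Delta)$. By (F1), the copies of the triangle $\Phi_z(\Delta)$ lie in the disjoint disks of radius $L/4$ around the points $X(z)+L\Z^2$. As the triangles are convex, we can push the loop radially out of these disks without leaving $U^\Delta$. For any height $\bar z$, the homotopy
\[
(x',z)\mapsto\big(x'-X(z)+X(z_t),\,z_t\big),\qquad z_t:=(1-t)z+t\bar z ,
\]
then moves the loop within $U^\Delta$ into the plane $\{z=\bar z\}$. We choose $\bar z$ so that Stokes' theorem applies in this plane, which is true for a.e.\ $\bar z$. The circulation is then the integral of $B_3^\Delta$ against the winding number of the loop. The winding number is a constant integer on each copy of the triangle, and the claim follows. The same deformation shows that $U^\Delta$ is connected.

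Hence there is a smooth function $e^\Delta$ on $U^\Delta$ with $|e^\Delta|=1$ and $\nabla e^\Delta=i\lambda A^\Delta e^\Delta$, unique up to a constant factor. With $\eta:=\eps\sqrt\beta$ and $d(x',z):=\dist(x',\omega_z)$, we set
\[
A:=\sum_\Delta A^\Delta,\qquad u:=\tanh(d/\eta)\prod_\Delta e^\Delta\quad\text{outside }\omega,\qquad u:=0\quad\text{on }\omega .
\]
The function $d$ is Lipschitz, with $|\nabla'd|\le1$ and $|\partial_zd|\le V(\Phi)$. For $t>0$ the truncation $(|u|-t)_+u/|u|$ is locally Lipschitz, and its gradient is bounded by $|\nabla|u||+\lambda|A|$. Letting $t\to0$ we see that $u\in H^1_{\rm loc}$, that $|D_ku|=|\partial_k|u||$, and that $j=0$. So the pair is admissible. Moreover, a translation by $L\Z^2$ changes each $A^\Delta$ by a constant vector, so by the uniqueness of $e^\Delta$ it acts as a change of gauge.

\step3{The energy in the sample} On $\omega$ we have $u=0$ and $B_3=1+O(\eps^{2/3})$. Since $|\omega|=2\beta L^2$, this region contributes at most
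\[
C\eps^{1/3}+(1+C\eps^{2/3})\iint|\partial_z\Phi_z|^2\,dy\,dz .
\]
Outside $\omega$ we have $B=0$ and $1-\rho=\sech^2(d/\eta)$, and the integrand in \eqref{E2} is at most
\[
\frac{2+\eps V(\Phi)^2}{\eps\beta}\,\sech^4(d/\eta).
\]
Let $K$ run through the polygons at height $z$. The function $d$ is the minimum of the distances to these polygons, so Steiner's formula and $\int_0^\infty\sech^4=2/3$ give
\[
\int_{Q\setminus\omega_z}\sech^4(d/\eta)\,dx'\le\sum_K\int_0^\infty\sech^4(t/\eta)\,(\Per K+2\pi t)\,dt\le\sum_K\Big(\frac23\eta\Per K+C\eta^2\Big).
\]
Each $K$ has area at least $\beta a_\ell$, so $\Per K\gtrsim\sqrt\beta\,\eps^{2/3}$ and $\eta\les\eps^{1/3}\Per K$. The complement of $\omega$ thus contributes at most
\[
(1+o(1))\,\frac{2}{\eps\beta}\cdot\frac23\,\eta\int_{-1}^1P(z)\,dz=(1+o(1))\int_{-1}^1\frac{4P(z)}{3\sqrt\beta}\,dz .
\]
Altogether the integral in \eqref{E2} is at most $G(\Phi)+o(1)$.

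\step4{The boundary term} At $z=\pm1$ write $\beta^{-1}B_3-1=f_0+f_1$, where $f_1$ is constant and $f_0$ has mean zero on each triangle of $\T_\ell$. As the flow is equidistributed, the values of $f_1$ are the numbers $\theta_\Delta-1$. Hence $\int_Qf_1=0$ and $\|f_1\|^2_{H^{-1/2}}\les\eps^{4/3}$. We also have $\|f_0\|_{L^2}^2\les1/\beta$, and Poincar\'e's inequality on the triangles gives $\|f_0\|_{H^{-1}}\les2^{-\ell}\|f_0\|_{L^2}$. Therefore
\[
\|f_0\|^2_{H^{-1/2}}\les\|f_0\|_{L^2}\|f_0\|_{H^{-1}}\les\eps^{2/3}/\beta ,
\]
and the boundary term in \eqref{E2} is $O(\eps^{1/6})$. This proves the energy bound.

That bound implies $\beta^{-1}\|B_3-(1-\rho)\|_{L^1}=O(\sqrt{\eps/\beta})$, with a constant depending on $\sup_nG(\Phi)$. Since also $\beta^{-1}\|B_3-\chi_\omega\|_{L^1}\les\eps^{2/3}$, the second assertion follows.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
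The quantization assumption says that $\lambda\beta L^2\in2\pi\Z$. Fix $r\ge1$, and apply Propositions \ref{prop:density}, \ref{prop:layer} and \ref{prop:GL} in this order, with $N=3r$. Since $(3/4)^{3r}\le2^{-r/2}$, we obtain for all large $n$ admissible pairs $(u_n^r,A_n^r)$ with $|u_n^r|\le1$ and
\[
\limsup_{n\to\infty}E_n(u_n^r,A_n^r)\le I(\mu)+C2^{-r/2},\qquad\limsup_{n\to\infty}\dw\big(\beta_n^{-1}(1-|u_n^r|^2),\mu\big)\le C2^{-r/2}.
\]
If $r=r(n)$ tends to infinity slowly enough, then $(u_n^{r(n)},A_n^{r(n)})$ is the required sequence.
\end{proof}

\end{document}
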